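\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title{\bf Global existence and convergence for gradient flows of arbitrary $p$-elastic planar networks}
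\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the second order gradient flow of the $p$-elastic energy, $1<p<\infty$, for planar networks of inextensible curves with hinged junctions. For every finite graph and all lengths we construct a global solution, and we prove that every solution converges to a single critical network. No non-degeneracy is assumed. The proof rests on a gradient inequality which holds above each energy level. This inequality also gives convergence for the fourth order inextensible flow, and shows that the critical energies form a well-ordered set. The usual {\L}ojasiewicz--Simon inequality is false here: already for three curves and $p=2$, critical energies can accumulate from below. We also show that the flow can degenerate in finite time, and that uniqueness can fail at degenerate networks.
\end{abstract}

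{\small\textbf{Keywords:} elastic networks, minimizing movements, {\L}ojasiewicz inequality, o-minimal structures}

\section{Introduction}

Consider a finite connected graph, possibly with loops and multiple edges. Each edge $i$ is oriented and has a length $L_i>0$. Some vertices, possibly none, are fixed at given points of the plane, and the others are called free. A \emph{network} is a continuous map $\gamma$ from the graph to $\R^2$ which respects the fixed vertices, and whose restriction $\gamma^i$ to the edge $i$ is a curve of class $W^{2,p}$ parametrized by arc-length over $I_i=(0,L_i)$. No condition is imposed on the angles at the junctions, and the curves may cross. Throughout, $p\in(1,\infty)$ and $q=p/(p-1)$.

Let $e(\alpha)=(\cos\alpha,\sin\alpha)$, and let $\perp$ denote the rotation by $\pi/2$. The tangent, the normal, the bending moment and the chord of $\gamma^i$ are
\[
T^i=e(\theta^i),\qquad N^i=(T^i)^\perp,\qquad m^i=|\theta^i_s|^{p-2}\theta^i_s,\qquad \xi_i=\int_{I_i}T^i\,ds .
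\]
As the free vertices range over the plane, the families of vectors joining the two ends of each edge fill an affine space $Z$. Networks are therefore described by the set
\[
H=\Big\{\bt=(\theta^i)\in W^{1,p}:=\prod_iW^{1,p}(I_i)\ \Big|\ (\xi_i)\in Z\Big\},
\]
which we assume to be nonempty. The $p$-elastic energy is
\[
F(\bt)=\sum_iE(\theta^i),\qquad E(\theta^i)=\frac1p\int_{I_i}|\theta^i_s|^p\,ds .
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$.

A family of vectors $\bl=(\lambda_i)$ is \emph{balanced} if it is orthogonal to the direction of $Z$. Equivalently, at each free vertex the sum of the $\lambda_i$ over the incoming edges equals the sum over the outgoing ones. Formally, the $L^2$-gradient flow of $F$ on $H$ is the system
\begin{equation}\label{flow}
\pd_t\theta^i=\pd_sm^i-\lambda_i(t)\cdot N^i\quad\text{in }I_i,\qquad m^i=0\quad\text{on }\pd I_i,
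\end{equation}
with balanced Lagrange multipliers $\bl(t)$.

Novaga and Pozzi \cite{NP} studied \eqref{flow} for theta-networks. They proved global existence, and convergence along a sequence of times, when one curve is strictly shorter than the other two. For general lengths, and for triods, they obtained a solution for as long as two curves stay bent. The obstruction is the following. We call a network \emph{degenerate} if there is a balanced $\bl\ne0$ such that $\lambda_i\cdot N^i\equiv0$ for all $i$, that is, if its straight curves carry a self-stress. At such a network $H$ need not be a manifold, and balanced multipliers need not exist even for a minimizer. An example is given by two collinear curves stretched between fixed points and pushed sideways by a third one.

We therefore formulate the flow by means of subdifferentials. For $\bt\in H$, let $\hat\pd F(\bt)$ be the set of all $\bw\in L^2$ such that
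\[
F(\bt')\ge F(\bt)+\langle\bw,\bt'-\bt\rangle+o(\|\bt'-\bt\|)\qquad\text{for }\bt'\in H .
\]
The limiting subdifferential $\pd F$ is obtained by closing the graph of $\hat\pd F$ in $W^{1,p}\times L^2$. We say that $\bt$ is \emph{critical} if $0\in\pd F(\bt)$.

\begin{dfn}
A \emph{solution} is a map $\bt\in H^1_{\rm loc}([0,\infty);L^2)$ with values in $H$, such that $F(\bt(t))$ is nonincreasing and $-\pd_t\bt(t)\in\pd F(\bt(t))$ for a.e.\ $t$.
\end{dfn}

At non-degenerate networks the inclusion is exactly \eqref{flow} with balanced multipliers, see Lemma~\ref{lem:nondeg}. Our main results hold for every graph, all lengths and all $p\in(1,\infty)$.

\begin{thm}\label{thm:ex}
For every $\bt_0\in H$ there is a solution with $\bt(0)=\bt_0$. Every such solution has the following properties:

(i) $\bt\in C([0,\infty);W^{1,p})$ and $F(\bt(t))+\int_0^t\|\pd_t\bt\|^2=F(\bt_0)$ for all $t\ge0$;

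(ii) for a.e.\ $t$ we have $m^i\in H^1_0(I_i)$, and \eqref{flow} holds for some vectors $\lambda_i(t)$;

(iii) on the relatively open set of times at which $\bt(t)$ is non-degenerate, $\bl$ can be chosen balanced and in $L^2_{\rm loc}$. Up to the first degenerate time the solution is unique.
\end{thm}

\begin{thm}\label{thm:conv}
Every solution converges in $W^{1,p}$, as $t\to\infty$, to a critical network. Moreover, there are $C,\chi>0$ such that $\int_t^\infty\|\pd_t\bt\|\le Ct^{-\chi}$ for $t\ge1$.
\end{thm}

Theorem~\ref{thm:conv} follows from the next result, which is the core of the paper.

\begin{thm}\label{thm:loj}
For every $c\ge0$ there are $\ve>0$ and $\omega\in(\frac12,1)$ such that
\begin{equation}\label{loj}
\|\bw\|\ge(F(\bt)-c)^\omega\qquad\text{whenever }\ c<F(\bt)<c+\ve\ \text{ and }\ \bw\in\pd F(\bt).
\end{equation}
In particular, the critical values of $F$ form a well-ordered, hence countable, subset of $\R$.
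\end{thm}

The inequality also applies to the $L^2$-gradient flow of the positions $\gamma$, which describes inextensible filaments moving against friction. This is the fourth order system
\begin{equation}\label{flow4}
\pd_t\gamma^i=-\pd_s\Lambda^i,\qquad \pd_sm^i=\Lambda^i\cdot N^i\quad\text{in }I_i,\qquad m^i=0\quad\text{on }\pd I_i,
\end{equation}
where the end values of the internal forces $\Lambda^i$ balance at each free vertex. Given a network $\gamma_0$ and $\tau>0$, let $\gamma_k$ minimize $F(\gamma)+\|\gamma-\gamma_{k-1}\|^2/(2\tau)$ among networks. A \emph{minimizing movement} is a limit in $L^2$, at each time and along a sequence $\tau\to0$, of the piecewise constant interpolants of $(\gamma_k)$.

\begin{thm}\label{thm:four}
Minimizing movements exist for every initial network. Each of them solves \eqref{flow4} weakly on every time interval on which it is non-degenerate. Whether or not it degenerates, it converges in $W^{2,p}$ on each edge, as $t\to\infty$, to a critical network.
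\end{thm}

Our last result shows that degenerate networks cannot be avoided. It also shows that the restrictions in \eqref{loj} and in the uniqueness statement cannot be removed.

\begin{thm}\label{thm:examples}
Let $p\in(1,\infty)$. There is a triod, made of three curves joining three fixed points to a free junction, with the following properties:

(i) there are non-degenerate critical networks with strictly increasing energies which converge in $W^{1,p}$ to a critical network. Hence no {\L}ojasiewicz--Simon inequality holds near this limit;

(ii) there is a solution with non-degenerate initial datum which degenerates in finite time.

\noindent If a hinge is added at the midpoint of one of the curves, then:

(iii) there are two distinct solutions with the same initial datum, both non-degenerate for small $t>0$.
\end{thm}

The second order flow goes back to Wen \cite{Wen}. It was studied for curves with hinged ends in \cite{LLS}, and for closed curves and $p\ne2$ in \cite{OPW}, where the lack of regularity is singled out as an obstacle to full convergence. For \eqref{flow4} with one curve and $p=2$ we refer to \cite{Koiso,Oelz}. For the related higher order flows of networks with variable lengths, long-time existence is proved in \cite{DLP,GMP,BP} under the assumption that no degeneration occurs.

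Full convergence of elastic flows is usually derived from Simon's inequality \cite{Simon}, as in \cite{DPS,MP}, or from its version on submanifolds \cite{Rupp}. That method needs an analytic energy, a smooth constraint and a Fredholm second variation, and all three may be missing here. For $p>2$ even a single curve has continua of \emph{flat-core} equilibria, in which loops slide along straight segments \cite{Watanabe,MY}.

We use instead Kurdyka's o-minimal approach to gradient inequalities \cite{Kurdyka}, and the idea from \cite{BDLS,DIL} of projecting subgradients on a stratification. These are finite-dimensional tools. The difficulty is that an almost straight curve can buckle in arbitrarily high modes, so that no single finite-dimensional model describes $F$. The key observation is that, when the frequency of a curve tends to infinity as the energy decreases to $c$, the error due to the change of frequency has a favorable sign (Lemma~\ref{lem:tame}). This explains why \eqref{loj} is one-sided. Curves of bounded frequency, including those near a flat core, are treated with action-angle variables.

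In Section~\ref{sec:prelim} we study the first variation at possibly degenerate networks. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:ex}, Section~\ref{sec:long} those of Theorems~\ref{thm:conv}--\ref{thm:four}, and Section~\ref{sec:examples} the examples. The action-angle estimates are proved in the Appendix.

\section{First variation and preliminary results}\label{sec:prelim}

\subsection{A single curve}

Let $I=(0,L)$ and $\theta\in W^{1,p}(I)$ with $E=E(\theta)\le E_0$. Constants may depend on $p$, $L$ and $E_0$. We measure the distance from a segment by
\[
\rho=\sqrt{L^2-|\xi|^2}=\sqrt L\,\|T-\xi/L\| .
\]
The point $z=(\xi,\rho)$ lies on the closed upper hemisphere $\Sigma\subset\R^3$ of radius $L$, and is a Lipschitz function of $\theta\in L^2$. The curve is straight if and only if $\rho=0$. We fix once and for all an exponent $b$ with
\begin{equation}\label{defb}
0<b<\min\Big\{\frac1p,\frac4{2+q}\Big\},\qquad\text{and}\qquad b<\frac12-\frac1p\quad\text{if }p>2 .
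\end{equation}
Then
\begin{equation}\label{osc}
\rho\le C\osc\theta\le CE^{1/p},\qquad(\osc\theta)^2\le C\rho^b .
\end{equation}
To see the last inequality, let $o=\min\{\osc\theta,1\}$. Since $\theta$ is $1/q$-H\"older, there are two intervals of length at least $o^q/C$ whose images under $T$ are at distance at least $o/C$. Hence $\rho^2\ge o^{2+q}/C$.

Let $w\in L^2(I)$. If $\rho>0$, we say that $\lambda\in\R^2$ is the \emph{force} of $(\theta,w)$ if
\begin{equation}\label{force}
m\in H^1_0(I),\qquad w=-m_s+\lambda\cdot N .
\end{equation}
There is at most one such $\lambda$. If $\rho=0$, we define the force by $\lambda=L^{-1}(\int_Iw)N$. In both cases
\begin{equation}\label{torque}
\lambda\cdot\xi^\perp=\int_Iw\,ds .
\end{equation}
For $z\in\Sigma$ with $\xi\ne0$ and for $\lambda\in\R^2$ we set $P=\rho^2\,\lambda\cdot\xi/|\xi|^2$. If $(\eta,\zeta)\in\R^2\times\R$ is tangent to the sphere at $z$, then $\xi\cdot\eta=-\rho\zeta$. Hence
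\begin{equation}\label{work}
\lambda\cdot\eta=-P\,\frac\zeta\rho+\frac{(\lambda\cdot\xi^\perp)(\xi^\perp\cdot\eta)}{|\xi|^2},
\end{equation}
where the first term is absent if $\rho=0$.

\begin{lem}\label{lem:force}
Let $\lambda$ be the force of $(\theta,w)$.

(i) If $\rho\ge\rho_0>0$, then $|\lambda|\le C(\rho_0)(1+\|w\|)$.

(ii) There is $\rho_*\in(0,L/2)$ such that, if $0<\rho\le\rho_*$, then
\begin{equation}\label{virial}
|P-pE|\le C(E\rho^b+\|w\|\rho),\qquad P\ge E-C\|w\|\rho .
\end{equation}
\end{lem}

\begin{proof}
(i) Testing \eqref{force} with $\lambda\cdot N$ gives $\|\lambda\cdot N\|^2\le C(1+\|w\|)|\lambda|$. On the other hand $\|\lambda\cdot N\|\ge|\lambda|/C(\rho_0)$ by compactness (compare \cite[Lemma 1]{LLS}).

(ii) For small $\rho$ we can write $\xi=\ell e(\beta)$, with $\beta$ in the range of $\theta$. Let $u=\theta-\beta$, so that $u^2\le C\rho^b$. We have $\ell\,\lambda\cdot N=-(\lambda\cdot\xi)\sin u+(\lambda\cdot\xi^\perp)\cos u$. Testing \eqref{force} with $u$ and using \eqref{torque}, we find
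\[
\frac{\lambda\cdot\xi}\ell\int_Iu\sin u\,ds=pE+O(\|w\|\|u\|).
\]
Since $\rho^2=(L+\ell)\int_I(1-\cos u)$, both $\|u\|^2$ and $\int_Iu\sin u$ equal $(1+O(\rho^b))\rho^2/\ell$. This gives the first inequality. The second follows for small $\rho_*$, because $p>1$.
\end{proof}

\subsection{Stratification of the constraint}

The word \emph{definable} refers to the o-minimal structure $\R_{\rm an}^{\R}$, see \cite{Miller,DM}. It contains the semialgebraic sets, the bounded subanalytic sets, the restrictions of analytic functions to compact cubes, and all real powers. It is closed under first order definitions; for instance, the tangent bundle of a definable $C^1$ manifold is definable. We use three standard facts.
\begin{itemize}
\item[(D1)] A definable subset of $\R$ is a finite union of points and intervals. A definable function of one variable is $C^1$ and monotone on each of finitely many intervals, which cover its domain up to finitely many points.
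\item[(D2)] Every definable family of nonempty sets has a definable selection.
\item[(D3)] A definable function $f$ on $(0,1)$ either vanishes near $0$, or satisfies $f(t)\sim f_0t^a$ as $t\to0$ for some $f_0\ne0$ and $a\in\R$.
\end{itemize}
In (D3) we have $t\dot f/f\to a$, by (D1) and l'H\^opital's rule. An \emph{arc} is a definable map on an interval. Relations between derivatives along an arc are understood to hold outside a finite set. By (D1), the derivative of a bounded arc is integrable.

Consider the compact semialgebraic set
\[
\cK=\Big\{\bz=(\xi_i,\rho_i)_i\in\prod_i\Sigma_i\ \Big|\ (\xi_i)\in Z\Big\}.
\]
By Parusi\'nski's theorem on Lipschitz stratifications \cite{Par}, a compact subanalytic set $Y$ has a finite partition into subanalytic manifolds, compatible with finitely many given compact subanalytic subsets, with the following property: every vector tangent to a stratum at a point extends to a Lipschitz vector field on $Y$ which is tangent to all strata. We apply this to the box $Y=\prod_i[-L_i,L_i]^2\times[0,L_i]$, with the subsets $\cK$ and $\{\rho_i=0\}$.

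For $\bz\in\cK$ let $\cT_{\bz}$ be the tangent space of the stratum through $\bz$. We write its elements as $\bv=(\eta_i,\zeta_i)_i$. On each stratum, each $\rho_i$ is either positive or identically zero. For a Lipschitz field as above, the component $\zeta_i$ vanishes on the face $\{\rho_i=0\}$ of $Y$. Therefore:
\begin{itemize}
\item[(S)] If $\bz_n\to\bz$ in $\cK$ and $\bv\in\cT_{\bz}$, there are $\bv_n\in\cT_{\bz_n}$ with $\bv_n\to\bv$ and $|\zeta_{n,i}|\le C\rho_{n,i}$ for all $i$.
\end{itemize}

\subsection{First variation}

For $\bt\in H$, let $\cD(\bt)$ be the set of all $\bw\in L^2$ such that each pair $(\theta^i,w^i)$ has a force $\lambda_i$, and
\begin{equation}\label{dal}
\sum_i\lambda_i\cdot\eta_i=0\qquad\text{for all }\bv\in\cT_{\bz(\bt)} .
\end{equation}
This principle of virtual work replaces the balance of forces.

\begin{lem}\label{lem:frechet}
We have $\hat\pd F(\bt)\subset\cD(\bt)$.
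\end{lem}

\begin{proof}
Let $\bw\in\hat\pd F(\bt)$. If $\boldsymbol\varphi$ is the velocity at $\bt$ of a $C^1$ curve in $W^{1,p}$ which lies in $H$, then $\langle\bw,\boldsymbol\varphi\rangle=\sum_i\int m^i\varphi^i_s$. When $\rho_i>0$, the map $\theta^i\mapsto\xi_i$ is a submersion at $\theta^i$. Varying this curve alone, with fixed chord, we obtain \eqref{force} from the Lagrange multiplier rule.

Now let $\bv$ be the velocity of a $C^1$ curve in the stratum of $\bz(\bt)$. We lift this curve to $H$, using the submersion property if $\rho_i>0$ and a rotation if $\rho_i=0$. In the latter case $\varphi^i$ is constant. Hence
\[
\sum_i\lambda_i\cdot\eta_i=\sum_i\int(\lambda_i\cdot N^i)\varphi^i=\langle\bw,\boldsymbol\varphi\rangle-\sum_i\int m^i\varphi^i_s=0 .\qedhere
\]
\end{proof}

The next estimate takes the place of a bound on the Lagrange multipliers.

\begin{lem}\label{lem:calm}
Let $\bt_*\in H$ and $E_0>0$. There are $C,\ve>0$ such that
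\[
F(\bt)-F(\bt_*)\le C(1+\|\bw\|)\|\bt-\bt_*\|
\]
whenever $\bt\in H$, $F(\bt)\le E_0$, $\|\bt-\bt_*\|<\ve$ and $\bw\in\cD(\bt)$.
\end{lem}

\begin{proof}
Let $\bz_*=\bz(\bt_*)$, and let $J$ be the set of straight curves of $\bt_*$. For $i\notin J$ and small $\ve$, Lemma~\ref{lem:force}(i) gives $|\lambda_i|+\|m^i_s\|\le C(1+\|\bw\|)$. By convexity $E(\theta^i)-E(\theta_*^i)\le\|m^i_s\|\|\theta^i-\theta_*^i\|$, so these curves satisfy the estimate.

We claim that for each $\bz\in\cK$ near $\bz_*$ there is $\bv\in\cT_{\bz}$ with
\[
|\bv|\le2|\bz-\bz_*|,\qquad\zeta_i\ge\rho_i/2\quad\text{for }i\in J .
\]
Otherwise, by (D1) and (D2), there is an arc $\bz(t)$ of points without this property, contained in one stratum, with $|\bz(t)-\bz_*|=t$. Then $|\dot\bz|\to1$ as $t\to0$. For $i\in J$ we have $\rho_i\le t$. So, by (D3), either $\rho_i$ vanishes near $0$ or $t\dot\rho_i/\rho_i$ has a limit not smaller than $1$. Thus $\bv=t\dot\bz$ has the property for small $t$, a contradiction.

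We insert this $\bv$ in \eqref{dal}. Using \eqref{torque}, \eqref{work} and \eqref{virial} we obtain
\[
\frac12\sum_{i\in J}E(\theta^i)\le\sum_{i\in J,\ \rho_i>0}E(\theta^i)\frac{\zeta_i}{\rho_i}\le C(1+\|\bw\|)|\bv|\le C(1+\|\bw\|)\|\bt-\bt_*\| .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:closed}
Let $\bt_n\in H$ have bounded energy and let $\bw_n\in\cD(\bt_n)$. Suppose that $\bt_n\to\bt$ and $\bw_n\rightharpoonup\bw$ in $L^2$. Then $\bt_n\to\bt$ in $W^{1,p}$ and $\bw\in\cD(\bt)$. In particular, $\pd F(\bt)\subset\cD(\bt)$ for all $\bt\in H$.
\end{lem}

\begin{proof}
Clearly $\bt\in H$. Lemma~\ref{lem:calm} gives $\limsup F(\bt_n)\le F(\bt)$, and strong convergence follows by uniform convexity. If $\rho_i>0$, the forces $\lambda_{n,i}$ are bounded. Passing to the limit in \eqref{force}, we see that they converge to the force $\lambda_i$ of $(\theta^i,w^i)$.

Let $\bv\in\cT_{\bz(\bt)}$ and take $\bv_n$ as in (S). If $\rho_i=0$, then $P_{n,i}\to0$ by \eqref{virial}, while $|\zeta_{n,i}|\le C\rho_{n,i}$. So \eqref{torque} and \eqref{work} give $\lambda_{n,i}\cdot\eta_{n,i}\to\lambda_i\cdot\eta_i$ in this case too. Hence \eqref{dal} passes to the limit.
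\end{proof}

Finally we consider non-degenerate networks. The minimum of $\sum_i\|\lambda_i\cdot N^i\|^2$ over balanced $\bl$ with $|\bl|=1$ is continuous in $\bt\in L^2$. Non-degeneracy is therefore an open condition. Moreover, if $\bt,\bt'\in H$ and $\bl$ is balanced, then $\sum_i\lambda_i\cdot(\xi_i'-\xi_i)=0$. Taylor's formula then gives
\begin{equation}\label{taylor}
\Big|\sum_i\langle\lambda_i\cdot N^i,\theta'^i-\theta^i\rangle\Big|\le\frac12|\bl|\,\|\bt'-\bt\|^2 .
\end{equation}

\begin{lem}\label{lem:nondeg}
Let $\bt$ be non-degenerate. Then $\bw\in\pd F(\bt)$ if and only if \eqref{force} holds on every curve, straight or not, with a balanced family $\bl$. In this case $|\bl|\le C(1+\|\bw\|)$, where $C$ is locally uniform on non-degenerate networks of bounded energy.
\end{lem}

\begin{proof}
Non-degeneracy says that the constraint defining $H$ is a submersion. For $\bw\in\hat\pd F(\bt)$ the family $\bl$ is thus given by the Lagrange multiplier rule. The bound follows by testing with $(\lambda_i\cdot N^i)_i$, and it allows us to pass to the closure of the graph. The converse follows from \eqref{taylor} and the convexity of $E$.
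\end{proof}

\section{Existence of solutions}\label{sec:ex}

We follow the general strategy of \cite{AGS,RS}. The main point is a chain rule, which does not follow from the usual convexity arguments because the multipliers are not controlled.

\subsection{The chain rule}

\begin{lem}\label{lem:chain}
Let $\bt\in H^1_{\rm loc}([0,\infty);L^2)$ take values in $H$. Assume that $F(\bt(t))\le F(\bt(0))$ for all $t$, and that $F(\bt(t))$ agrees a.e.\ with a nonincreasing function $\cE$. Assume that for a.e.\ $t$ we are given $\bw(t)\in\cD(\bt(t))$ with $\|\bw(t)\|\le g(t)$, where $g\in L^2_{\rm loc}([0,\infty))$. Then $F(\bt(t))$ is locally absolutely continuous on $[0,\infty)$, and
\[
\frac d{dt}F(\bt(t))=\langle\bw(t),\pd_t\bt(t)\rangle\qquad\text{for a.e.\ }t .
\]
\end{lem}

\begin{proof}
Let $G(t)=\int_0^t\big((1+g)^2+\|\pd_t\bt\|^2\big)$ and fix $t>0$. Apply Lemma~\ref{lem:calm} with $\bt_*=\bt(t)$ at the times in $(t-2r,t-r)$, and take the average. For small $r$ we get
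\begin{equation}\label{dini}
\cE(t-r)-F(\bt(t))\le\frac{C_t}r\int_{t-2r}^t(1+g)\int_{t-2r}^t\|\pd_t\bt\|\le C_t\big(G(t)-G(t-2r)\big).
\end{equation}
Together with lower semicontinuity, this gives $\cE(t-)\le F(\bt(t))\le\cE(t+)$. Hence $\cE=F\circ\bt$ is continuous on $(0,\infty)$. Lower semicontinuity also gives $\cE(0+)=F(\bt(0))$.

Since $G(t)-G(t-r)\ge r$, there are arbitrarily small $r$ such that
\[
G(t)-G(t-2r)\le3\big(G(t)-G(t-r)\big).
\]
By \eqref{dini}, the continuous monotone function $\cE\circ G^{-1}$ has an infinite derivative at no positive point. The singular part of a continuous monotone function is concentrated on the points where its derivative is infinite, by the theorem of de la Vall\'ee Poussin \cite[Ch.~IV, \S9]{Saks}. Thus $\cE\circ G^{-1}$, and hence $\cE$, is locally absolutely continuous.

Let $t>0$ be a time at which $\cE$, $\bt$ and $\bz(\bt)$ are differentiable and $\bw(t)$ is defined. Discarding countably many times, we may assume that $t$ is not isolated among the times spent in the same stratum. Then $\dot\bz\in\cT_{\bz}$, and $\pd_t\theta^i$ is constant in $s$ for every straight curve. So \eqref{dal} gives $\langle\bw,\pd_t\bt\rangle=-\sum_i\langle m^i_s,\pd_t\theta^i\rangle$. By convexity,
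\[
\cE(t')-\cE(t)\ge-\sum_i\langle m^i_s(t),\theta^i(t')-\theta^i(t)\rangle .
\]
We conclude by letting $t'\to t$ from both sides.
\end{proof}

\subsection{The discrete scheme and its convergence}

Given $\bt_0\in H$ and $\tau>0$, define $\bt_k\in H$ inductively as a minimizer of
\[
F(\bt)+\frac1{2\tau}\|\bt-\bt_{k-1}\|^2 .
\]
Minimizers exist by the direct method. Let $\bt_\tau$ be the piecewise linear interpolation. For $t=(k-1)\tau+r$ with $0<r\le\tau$, let $\tilde\bt_\tau(t)$ minimize the same functional with $r$ in place of $\tau$, with $\tilde\bt_\tau(k\tau)=\bt_k$. This is De Giorgi's variational interpolation. By minimality,
\[
\bw_\tau(t):=\frac{\bt_{k-1}-\tilde\bt_\tau(t)}r\in\hat\pd F(\tilde\bt_\tau(t)),\qquad\|\tilde\bt_\tau(t)-\bt_\tau(t)\|\le C\sqrt\tau .
\]
By \cite[Lemmas 3.1.2 and 3.2.2]{AGS}, the function $F(\tilde\bt_\tau)$ is nonincreasing, and there is a Borel function $g_\tau\ge\|\bw_\tau\|$ such that
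\begin{equation}\label{degiorgi}
F(\bt_k)+\frac12\int_0^{k\tau}\big(\|\pd_t\bt_\tau\|^2+g_\tau^2\big)\le F(\bt_0)\qquad\text{for all }k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
By the theorems of Arzel\`a--Ascoli and Helly, there is a sequence $\tau\to0$ along which $\bt_\tau\to\bt$ in $L^2$, locally uniformly in time, and $F(\tilde\bt_\tau)$ converges pointwise to a nonincreasing function $\cE$. Let $g=\liminf g_\tau$. From \eqref{degiorgi} and Fatou's lemma,
\begin{equation}\label{edi}
F(\bt(t))+\frac12\int_0^t\big(\|\pd_t\bt\|^2+g^2\big)\le F(\bt_0).
\end{equation}
For a.e.\ $t$ there is a subsequence, depending on $t$, along which $g_\tau(t)\to g(t)<\infty$ and $\bw_\tau(t)\rightharpoonup\bw(t)$. By Lemma~\ref{lem:closed}, along it $\tilde\bt_\tau(t)\to\bt(t)$ in $W^{1,p}$, and $\bw(t)\in\cD(\bt(t))$. In particular $\cE(t)=F(\bt(t))$. So Lemma~\ref{lem:chain} applies, and \eqref{edi} becomes
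\[
\int_0^t\big(\|\pd_t\bt+\bw\|^2+g^2-\|\bw\|^2\big)\le0 .
\]
Hence $\bw=-\pd_t\bt$ and $\|\bw\|=g$ a.e. The second equality shows that $\bw_\tau(t)\to\bw(t)$ strongly along the subsequence. Thus $\bw(t)\in\pd F(\bt(t))$, and $\bt$ is a solution.

Now let $\bt$ be any solution. Lemma~\ref{lem:chain} with $\bw=-\pd_t\bt$ gives the energy identity. Continuity in $W^{1,p}$ follows from the continuity of the energy. Statement (ii) follows from $\pd F\subset\cD$, since for a.e.\ $t$ the velocity of a straight curve is constant in $s$. The first part of (iii) follows from Lemma~\ref{lem:nondeg}.

Finally, let $\bt,\bt'$ be two solutions which are non-degenerate on an interval, with balanced multipliers $\bl,\bl'$. By \eqref{taylor} and the monotonicity of the $p$-Laplacian,
\[
\frac d{dt}\|\bt-\bt'\|^2\le(|\bl|+|\bl'|)\|\bt-\bt'\|^2 .
\]
Since non-degeneracy is an open condition, Gronwall's lemma gives uniqueness.
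\end{proof}

\begin{rem}\label{rem:compact}
The first part of the proof also applies to a sequence of solutions $\bt_n$ whose initial data converge in $W^{1,p}$. One takes $\tilde\bt_n=\bt_n$, $\bw_n=-\pd_t\bt_n$ and $g_n=\|\bw_n\|$. Hence a subsequence converges to a solution.
\end{rem}

\section{Long-time behavior}\label{sec:long}

\subsection{A one-sided inequality in finite dimensions}

In the following lemma $f$ plays the role of the excess energy and $\delta$ that of the slope. The $W_j$ are the energies of the highly oscillating curves, and $1/\sigma_j$ measures their frequencies. When there are no such curves, the argument is that of \cite{Kurdyka}.

\begin{lem}\label{lem:tame}
Let $X$ be a definable set and $\Phi$ a bounded definable map from $X$ to a Euclidean space. Let $f$, $\delta$ and $W_j,\sigma_j$, for $j$ in a finite set $J$, be positive definable functions on $X$. Assume that along every arc in $X$
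\begin{equation}\label{tame}
\dot f+\sum_{j\in J}W_j\frac{\dot\sigma_j}{\sigma_j}\le\Big(\delta+\sum_{j\in J}W_j\Big)|\dot\Phi| .
\end{equation}
Then there are $\ve>0$ and $\omega\in(\frac12,1)$ such that $\delta\ge f^\omega$ on
\[
X_\ve=\{x\in X\mid f<\ve,\ \sigma_j<\ve\text{ for all }j\in J\}.
\]
\end{lem}

\begin{proof}
We first show that $\sum_jW_j\le\delta$ on $X_\ve$ for small $\ve$. Otherwise (D2) gives an arc with $x(t)\in X_t$ along which $\sum_jW_j>\delta$. The functions $f$ and $\sigma_j$ are positive and tend to $0$ as $t\to0$, so they are increasing for small $t$. By (D1), the largest of the $W_j$ corresponds to a fixed index $j_0$ for small $t$. All terms on the left of \eqref{tame} are nonnegative, and so
\[
0\le\dot\sigma_{j_0}/\sigma_{j_0}\le2|J|\,|\dot\Phi| .
\]
The right-hand side is integrable, which contradicts $\sigma_{j_0}\to0$.

Fix such an $\ve$. If $\inf_{X_\ve}f>0$, a smaller $\ve$ makes $X_\ve$ empty. Otherwise $f(X_\ve)$ contains an interval $(0,t_0)$. Let $d(t)$ be the infimum of $\delta$ on $X_\ve\cap\{f=t\}$, and choose an arc in $X_\ve$ along which $f=t$ and $\delta\le d(t)+t$. By \eqref{tame} and the first step,
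\[
1\le(d(t)+t)\Big(2|\dot\Phi|+\sum_j\max\{-\dot\sigma_j/\sigma_j,0\}\Big).
\]
The last factor is integrable near $0$, because each $\sigma_j$ is monotone there and bounded above. Hence $1/(d(t)+t)$ is integrable near $0$. By (D3), $d(t)+t$ is asymptotic to a positive multiple of $t^a$ with $a<1$. It suffices to take $\omega\in(\max\{a,\frac12\},1)$ and to decrease $\ve$.
\end{proof}

\subsection{Finite-dimensional models for a single curve}

\begin{prop}\label{prop:model}
Let $(\theta_n,w_n)$ be pairs on $I$ with forces $\lambda_n$ and bounded energies $E_n$. Assume that $\|w_n\|\le\delta_n$, where $0<\delta_n\to0$. After passing to a subsequence, we can find a definable set $X$, definable maps
\[
\delta:X\to(0,\infty),\qquad z=(\xi,\rho):X\to\Sigma,\qquad\lambda:X\to\R^2,\qquad W:X\to\R,
\]
a bounded definable map $\Phi$ on $X$, and points $x_n\in X$ such that
\[
(\delta,z,\lambda)(x_n)=(\delta_n,z(\theta_n),\lambda_n),\qquad|W(x_n)-E_n|\le C\delta_n^{1+b},
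\]
and such that one of the following holds:

(A) $|\dot W+\lambda\cdot\dot\xi|\le\delta|\dot\Phi|$ along every arc in $X$;

(B) $W$ and $\sigma:=\rho^p/W$ are positive, $\sigma(x_n)\to0$, and along every arc in $X$
\[
\Big|\dot W+\lambda\cdot\dot\xi+W\frac{\dot\sigma}\sigma\Big|\le(\delta+W)|\dot\Phi| .
\]
\end{prop}

The model for curves of bounded frequency is built from the action of half an oscillation of the $p$-pendulum. For $0<r\le2$ let
\begin{equation}\label{defa}
a(r)=\int_{-r}^r\frac{\big(\frac q2(r^2-x^2)\big)^{1/q}}{\sqrt{1-x^2/4}}\,dx=C_p\,r^{1+2/q}\;{}_2F_1\Big(\frac12,\frac12;\frac32+\frac1q;\frac{r^2}4\Big),
\end{equation}
where the second equality is Euler's integral formula. This function is definable on $(0,r_1]$ for every $r_1<2$. If $p>2$, then $\frac12+\frac1q$ is not an integer. So near $x=1$ the hypergeometric function has the form $f_1(x)+(1-x)^{1/2+1/q}f_2(x)$ with $f_1,f_2$ analytic. In this case $a$ is definable on all of $(0,2]$. For an integer $k$ we set
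\begin{equation}\label{defW}
W(\xi,\alpha,\mu,r)=k\mu^{1/q}a(r)-\tfrac12\mu r^2L+\mu\big(L-\xi\cdot e(\alpha)\big).
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:action}
In the setting of Proposition~\ref{prop:model}, assume that $\rho_n>0$, $E_n\le C\rho_n^p$ and $\delta_n=o(\rho_n^{p-1})$. Write $\lambda_n=\mu_ne(\alpha_n)$, with $\mu_n\ge0$ and $\alpha_n\in[0,2\pi]$. After passing to a subsequence, there are an integer $k$ and numbers $r_n\in(0,2]$ such that, omitting the index $n$, we have $|W-E|\le C\delta^{1+b}$ and
\begin{equation}\label{act1}
C^{-1}\le\mu r^{2-p}\le C,\qquad|\pd_\alpha W|\le C\delta,\qquad|\mu\,\pd_\mu W|\le Cr\delta .
\end{equation}
Moreover, either $r_n=2$ for all $n$, or for all $n$ we have
\begin{equation}\label{act2}
r<2,\qquad|\pd_rW|\le C\delta(2-r)^{b-1}.
\end{equation}
If $p\le2$, then $\sup_nr_n<2$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
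After passing to a subsequence we are in one of four cases. In each of them $C'$ denotes a sufficiently large constant.

\emph{Case 1: $\rho_n=0$.} Let $X$ be the set of all $(\delta,z,\lambda)$ with $|\lambda|\le C\delta$. Then (A) holds with $W=0$ and $\Phi=C'z$.

\emph{Case 2: $\rho_n>0$, $E_n\le C\rho_n^p$ and $\rho_n^{p-1}\le C\delta_n$.} Here $\rho_n\to0$ and $E_n\le C\delta_n^q\le C\delta_n^{1+b}$. By \eqref{torque} and \eqref{virial}, the points $(\delta_n,z_n,\lambda_n)$ eventually belong to the set $X$ defined by
\[
0<\rho\le\rho_*,\qquad|\lambda\cdot\xi^\perp|\le C\delta,\qquad|P|\le C\delta\rho .
\]
By \eqref{work}, (A) holds with $W=0$ and $\Phi=C'z$.

\emph{Case 3: $\rho_n>0$ and $E_n/\rho_n^p\to\infty$.} Again $\rho_n\to0$. Let $X$ be the set of all $(\delta,z,\lambda,W)$ with $W>0$ and
\[
0<\rho\le\rho_*,\qquad|\lambda\cdot\xi^\perp|\le C\delta,\qquad|P-pW|\le C(W\rho^b+\delta\rho).
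\]
It eventually contains $(\delta_n,z_n,\lambda_n,E_n)$. Since $\dot W+W\dot\sigma/\sigma=pW\dot\rho/\rho$, identity \eqref{work} gives (B) with $\Phi=C'(z,\rho^b)$.

\emph{Case 4: the assumptions of Lemma~\ref{lem:action} hold.} Let $X$ be the set of all $(\delta,z,\alpha,\mu,r)$ with $\alpha\in[0,2\pi]$ and $0<r\le\sup_nr_n$ which satisfy \eqref{act1}, together with $r=2$ or \eqref{act2} according to the alternative in the lemma. Let $\lambda=\mu e(\alpha)$ and $\nu=\mu r^{2-p}$, and let $W$ be given by \eqref{defW}. We have
\[
\pd_\xi W=-\lambda,\qquad\frac{\dot\mu}\mu=\frac{\dot\nu}\nu+(p-2)\frac{\dot r}r .
\]
Hence (A) holds with $\Phi=C'(\alpha,\nu,r,(2-r)^b)$.
\end{proof}

\subsection{The gradient inequality and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
If \eqref{loj} fails for all $\ve$ and $\omega$, there are $\bt_n\in H$ and $\bw_n\in\pd F(\bt_n)\subset\cD(\bt_n)$ with
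\[
0<f_n:=F(\bt_n)-c<\frac1n,\qquad\|\bw_n\|\le\delta_n:=f_n^{1-1/n}.
\]
We may assume that all points $\bz(\bt_n)$ lie in one stratum $S$. Apply Proposition~\ref{prop:model} to each curve. This gives sets $X_i$, maps $\delta_i,z_i,\lambda_i,W_i,\Phi_i$ and points $x_{n,i}$. Let $J$ be the set of curves of type (B).

Let $X$ be the set of points of $\prod_iX_i$ at which all $\delta_i$ have a common value $\delta$, and
\[
\bz=(z_i)_i\in S,\qquad\sum_i\lambda_i\cdot\eta_i=0\ \text{ for all }\bv\in\cT_{\bz},\qquad f:=\sum_iW_i-c>0 .
\]
This set is definable. Along an arc in $X$ we have $\dot\bz\in\cT_{\bz}$, and so $\sum_i\lambda_i\cdot\dot\xi_i=0$. Adding the inequalities (A) and (B), we obtain \eqref{tame}, with $\Phi$ a multiple of $(\Phi_i)_i$.

Since $\delta_n^{1+b}=o(f_n)$, the point $x_n=(x_{n,i})_i$ satisfies $f(x_n)=(1+o(1))f_n$. So it belongs to the set $X_\ve$ of Lemma~\ref{lem:tame} for large $n$. The lemma gives $f_n^{1-1/n}\ge(f_n/2)^\omega$, which is false for large $n$. This proves \eqref{loj}.

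By \eqref{loj} there is no strictly decreasing sequence of critical values. This is the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\cE(t)=F(\bt(t))$ and $c=\lim_{t\to\infty}\cE(t)$. If $\cE$ reaches $c$, the solution is eventually constant. Otherwise the energy identity and \eqref{loj} give $\cE'\le-(\cE-c)^{2\omega}$ for a.e.\ large $t$. In both cases $\cE(t)-c\le Ct^{-1/(2\omega-1)}$. Hence
\begin{equation}\label{dyadic}
\int_t^{2t}\|\pd_t\bt\|\le\big(t(\cE(t)-c)\big)^{1/2}\le Ct^{-\chi},\qquad\chi=\frac{1-\omega}{2\omega-1}>0 .
\end{equation}
Summing over dyadic intervals gives the rate, and shows that $\bt(t)$ has a limit $\bt_\infty$ in $L^2$.

Choose $t_n\to\infty$ with $-\pd_t\bt(t_n)\in\pd F(\bt(t_n))$ and $\pd_t\bt(t_n)\to0$. By Lemma~\ref{lem:closed}, $\bt(t_n)\to\bt_\infty$ in $W^{1,p}$. Hence $\bt_\infty$ is critical and $F(\bt_\infty)=c$. By uniform convexity, the whole trajectory converges in $W^{1,p}$.
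\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $V_k=(\gamma_k-\gamma_{k-1})/\tau$. Minimality gives
\begin{equation}\label{diss4}
\frac\tau2\|V_k\|^2\le F(\gamma_{k-1})-F(\gamma_k).
\end{equation}
By the usual compactness argument, minimizing movements exist, and the interpolants converge in $C^1$ on each edge, locally uniformly in time. Fix a minimizing movement $\gamma$. Passing to a subsequence, we may assume that the discrete energies converge pointwise to a nonincreasing function $\cE\ge F(\gamma)$.

If no vertex is fixed, the scheme preserves the barycenter, which we place at the origin. Integrating along a spanning tree, we can then write each network as $\gamma^0+\mathcal LT$, where $\gamma^0$ is a fixed constant and $\mathcal L:L^1\to L^2$ is bounded and linear. We have $\mathcal L\phi_s=\phi$ for each $H^1$ map $\phi$ on the graph which vanishes at the fixed vertices, or has zero mean if there are none. The map $\bt\mapsto T$ is differentiable from $L^2$ to $L^1$. So, for angle functions $\bt_k$ of $\gamma_k$, minimality gives
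\[
\bw_k:=-(\mathcal L^*V_k)\cdot N_k\in\hat\pd F(\bt_k),\qquad\|\bw_k\|\le C\|V_k\| .
\]

Let $c=\lim_{t\to\infty}\cE(t)$. We pass to the limit in \eqref{diss4} and use \eqref{loj}. For large $t_1<t_2$ this gives
\[
\cE(t_1)-\cE(t_2)\ge\frac12\int_{t_1}^{t_2}\|\pd_t\gamma\|^2,\qquad\cE(t_1)-\cE(t_2)\ge\frac1C\int_{t_1}^{t_2}(\cE-c)^{2\omega},
\]
the latter as long as $\cE(t_2)>c$. As in \eqref{dyadic}, $\gamma(t)$ converges in $L^2$, hence in $C^1$, to a network $\gamma_\infty$. By \eqref{diss4} and a diagonal argument, we find discrete networks which converge to $\gamma_\infty$, whose energies tend to $c$, and whose velocities tend to $0$. By Lemma~\ref{lem:closed}, $\gamma_\infty$ is critical and has energy $c$. Since $F(\gamma(t))\le\cE(t)$, the convergence is strong in $W^{2,p}$.

Finally, consider a compact time interval on which $\gamma$ is non-degenerate. For small $\tau$, Lemma~\ref{lem:nondeg} gives balanced multipliers with $|\bl_k|\le C(1+\|V_k\|)$. Then $\Lambda_k=\bl_k+\mathcal L^*V_k$ is bounded in $L^2$ in space and time, and
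\[
\pd_sm_k=\Lambda_k\cdot N_k,\qquad\langle\Lambda_k,\phi_s\rangle=\langle V_k,\phi\rangle
\]
for all $H^1$ maps $\phi$ on the graph vanishing at the fixed vertices. These are the discrete weak forms of \eqref{flow4}. Choose the angles so that their interpolants converge uniformly. The interpolated moments $m_\tau$ are bounded in $L^2(H^1_0)$, so an integration by parts gives $\iint(m_\tau-m)\,\pd_s(\theta_\tau-\theta)\to0$. By monotonicity, the weak limit of $m_\tau$ is $m$. We can therefore pass to the limit in both equations.
\end{proof}

\section{Examples of degeneration}\label{sec:examples}

Consider three curves running from the fixed points
\[
O_1=(-1,0),\qquad O_2=(-2,0),\qquad O_3=(0,-1)
\]
to a free junction $A$. Their lengths are $L_1=1$, $L_2=2$ and $L_3\in(1,2)$. The second curve is straight only if $A=0$. In that case the first one is straight too, and the network is degenerate.

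Let $c_\infty>0$ be the least energy of a network with $A=0$, and let $\bt_*$ be a minimizer. Comparison with circular arcs shows that $c_\infty\to0$ as $L_3\to1$. The constants in \eqref{osc} and in Lemma~\ref{lem:force}(ii), with $E_0=1$, are uniform for lengths in $[1,2]$. So we can fix $L_3$ such that $2c_\infty\le1$, and such that $F\le2c_\infty$ implies $\rho_i\le\min\{\rho_*,\frac1{10}\}$ for all $i$.

If the first curve is straight, then $A=A(x):=O_1+e(x)$ for some $x\in(-\pi,\pi]$, and
\begin{equation}\label{geom}
\rho_2=2|\sin(x/2)|,\qquad\rho_3\frac{d\rho_3}{dx}=-(\cos x+\sin x).
\end{equation}
For small $x$ we build a network $\bt_x$ with junction $A(x)$ as follows. The first curve is straight. The second is a circular arc with energy $O(|x|^p)$. The third is a $C^1$ deformation of $\theta^3_*$. The force $\lambda$ of $(\theta^3_*,0)$ is nonzero, and by \eqref{torque} it is parallel to the chord $(0,1)=A'(0)$. Hence
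\begin{equation}\label{slope}
\frac d{dx}\Big|_{x=0}E(\theta^3_x)=-\lambda\cdot A'(0)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) For an integer $k\ge1$, let $c_k$ be the minimum over $H$ of
\[
E(\theta^1)+k^pE(\theta^2)+E(\theta^3),
\]
and let $\bt_k$ be a minimizer. Since $p>1$, comparison with $\bt_x$ and \eqref{slope} give $c_k<c_\infty$. So $\theta^2_k$ is never constant, and therefore $c_k<c_{k+1}$. Moreover $E(\theta^2_k)\to0$, so the junction tends to $0$. For large $k$ the third curve is thus not straight, and $\bt_k$ is non-degenerate. Hence there is a balanced $\bl$ such that $m^i\in H^1_0$ and
\[
m^1_s=\lambda_1\cdot N^1,\qquad k^pm^2_s=\lambda_2\cdot N^2,\qquad m^3_s=\lambda_3\cdot N^3 .
\]
Extend $\theta^2_k$ to an even function of period $2L_2$, and replace it by $s\mapsto\theta^2_k(ks)$. This preserves the chord, and multiplies both the energy and $m^2_s$ by $k^p$. The new network is non-degenerate and critical, with energy $c_k$. After adding multiples of $2\pi$, a subsequence of these networks converges in $L^2$. By Lemma~\ref{lem:closed} it converges in $W^{1,p}$, and so the limit is critical.

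(ii) As long as a solution is non-degenerate, a straight curve stays straight. Indeed $\lambda_i\in L^2_{\rm loc}$, so by Gronwall's lemma $\theta^i$ agrees with the solution of $\dot\beta=-\lambda_i\cdot e(\beta)^\perp$ having the same initial value.

Start from $\bt_x$, with $x<0$ so small that the energy is at most $2c_\infty$. Before the first degenerate time $t_*$ we have $A=A(x(t))$ with $-\frac15<x(t)<0$. Let $\bl$ be the balanced multipliers, so that $\sum_i\lambda_i\cdot A'(x)=0$. By \eqref{geom}, $\rho_2$ decreases with $x$, while $\rho_3$ and $-d\rho_3/dx$ are bounded below by a positive constant. Hence \eqref{osc}--\eqref{virial} give, for some $c_0>0$,
\begin{equation}\label{push}
\begin{gathered}
|\lambda_1\cdot A'|\le C\|\pd_t\bt\|,\qquad\lambda_2\cdot A'\ge-C\|\pd_t\bt\|,\\
\lambda_3\cdot A'\ge c_0-C\|\pd_t\bt\| .
\end{gathered}
\end{equation}
So $\|\pd_t\bt\|\ge c_0/(3C)$ a.e.\ in $(0,t_*)$, and the energy identity forces $t_*<\infty$.

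(iii) Split the second curve into two curves of length $1$, joined at a free vertex $M$. The three curves of length $1$ are straight along each of the two branches
\[
A=A(x),\ \ M=O_1\qquad\text{and}\qquad A=A(x),\ \ M=O_2+e(x),
\]
which meet only at $x=0$. For small $x\ne0$ these networks are non-degenerate, because the third curve is bent and the two segments meeting at $M$ are not parallel.

Fix one branch. By \eqref{slope} it contains initial data which converge to $\bt_*$ and have energy less than $c_\infty$. The corresponding solutions never reach $A=0$, and they are uniformly $\frac12$-H\"older in time. Hence, on a common interval $[0,t_0]$, they stay on the branch with $x$ small and nonzero.

Along the branch we have $\sum_i\lambda_i\cdot d\xi_i/dx=0$. The straight curves contribute $O(\|\pd_t\bt\|)$ to this sum, and the third curve is estimated as in \eqref{push}. So $\|\pd_t\bt\|$ is bounded below, and $F(\bt(t))\le c_\infty-t/C$ on $[0,t_0]$. By Remark~\ref{rem:compact} we obtain a solution which starts from $\bt_*$, stays on the chosen branch, and has $x(t)\ne0$ for $0<t\le t_0$. The two branches give two distinct solutions.
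\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
We omit the index $n$ and pass to subsequences freely. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. Let $u=\theta-\alpha$, normalized by $u(0)\in(-\pi,\pi]$. Then \eqref{force} reads
\begin{equation}\label{pend}
u_s=|m|^{q-2}m,\qquad m_s=-\mu\sin u-w,\qquad m(0)=m(L)=0 .
\end{equation}
Set
\[
h=\frac{|m|^q}q+\mu(1-\cos u),\qquad r_0=2\Big|\sin\frac{u(0)}2\Big|,\qquad h_0=h(0)=\frac{\mu r_0^2}2 .
\]
We have $h_s=-u_sw$ and $|u_s|\le(qh)^{1/p}$. Therefore
\begin{equation}\label{hosc}
|h^{1/q}-h_0^{1/q}|\le C\delta,\qquad\int_Ih\,ds=(p-1)E+\mu\big(L-\xi\cdot e(\alpha)\big).
\end{equation}
For any $k$ and $r$, formulas \eqref{torque}, \eqref{defW} and \eqref{hosc} give $\pd_\alpha W=\int_Iw=O(\delta)$, as well as
\begin{equation}\label{ident}
\begin{aligned}
W-E&=k\mu^{1/q}a(r)-pE+\int_I\big(h-\tfrac12\mu r^2\big)ds,\\
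\mu\,\pd_\mu W&=\frac1q(W-E)+\frac1p\int_I\big(h-\tfrac12\mu r^2\big)ds .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 1. We show that $r_0\asymp\rho$ and $\mu\asymp r_0^{p-2}$, and that $r_0$ stays away from $2$ if $p\le2$.}

Suppose first that $\rho\to0$. By \eqref{osc}, $E\asymp\rho^p$ and $\osc\theta\le C\rho$. By \eqref{virial} and \eqref{torque}, $\lambda\cdot\xi\asymp\rho^{p-2}$ and $\lambda\cdot\xi^\perp=o(\rho^{p-1})$. Hence $\mu\asymp\rho^{p-2}$, the angle between $\lambda$ and $\xi$ is $o(\rho)$, and $|u|\le C\rho$. Now \eqref{hosc} gives first $\int_Ih\asymp\rho^p$ and then $h_0\asymp\rho^p$. So $r_0\asymp\rho$.

Suppose next that $\inf\rho>0$. Then $\mu$ is bounded, by Lemma~\ref{lem:force}(i). So $(u,m,\mu)$ converges uniformly to a solution of \eqref{pend} with $w=0$ and with $u$ not constant. In the limit we must have $\mu>0$ and $h_0>0$. If $p\le2$, the system is locally Lipschitz and $(\pm\pi,0)$ are equilibria, so the limit of $r_0$ is less than $2$.

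\medskip
Let
\[
d=1-r_0^2/4,\qquad\tilde\delta=\delta r_0^{1-p},
\]
so that $\tilde\delta\to0$. By Step 1, either $\tilde\delta=o(d)$, or $p>2$ and $d\le C\delta$.

\medskip
\noindent\emph{Step 2. The case $\tilde\delta=o(d)$, in which we take $r=r_0$.}

We use a Pr\"ufer transformation, in the spirit of \cite{Elbert}. Let $(\cs(\psi),\sn(\psi))$ be the periodic $C^1$ parametrization of the curve $\cs^2+\frac2q|\sn|^q=1$ given by
\[
\cs'=-|\sn|^{q-2}\sn,\qquad\sn'=\cs,\qquad(\cs,\sn)(0)=(1,0).
\]
Let $2\varpi$ be its period. Both functions change sign under $\psi\mapsto\psi+\varpi$. The zeros of $\sn$ are simple and form the set $\varpi\Z$.

By \eqref{hosc}, $R:=\sqrt{2h/\mu}$ satisfies $R=r_0(1+O(\tilde\delta))$. Hence $0<R<2$ and $|u|<\pi$. We can thus define $\psi\in H^1(I)$ by
\[
2\sin(u/2)=R\,\cs(\psi),\qquad m=-(\mu R^2)^{1/q}\,\sn(\psi).
\]
Set
\[
D(\varrho,\psi)=\sqrt{1-\varrho^2\cs(\psi)^2/4},\qquad\Omega(\varrho,\psi)=(\mu\varrho^{2-p})^{1/p}D(\varrho,\psi),
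\]
and $\tilde w=(\mu R^2)^{-1/q}w$, so that $\|\tilde w\|\le C\tilde\delta$. With $\Omega=\Omega(R,\psi)$, system \eqref{pend} becomes
\[
\frac{R_s}R\,\cs=|\sn|^{q-2}\sn\,(\psi_s-\Omega),\qquad\frac2q\frac{R_s}R\,\sn+\cs\,(\psi_s-\Omega)=\tilde w .
\]
Eliminating $R_s$, we find
\begin{equation}\label{prufer}
\psi_s=\Omega(R,\psi)+\cs(\psi)\tilde w .
\end{equation}
By the boundary conditions, $\psi(0)$ and $\psi(L)$ belong to $\varpi\Z$. Write $\psi(L)-\psi(0)=k\varpi$. The integer $k$ is bounded by \eqref{prufer}, so we may assume that it is constant.

Let $D_0(s)=D(r_0,\psi(s))$, so that $\sqrt d\le D_0\le1$. For $\varrho$ between $r_0$ and $R(s)$ we have
\[
\Omega(\varrho,\psi)=\Omega(r_0,\psi)\big(1+O(\tilde\delta D_0^{-2})\big)\asymp D_0 .
\]
Hence
\begin{equation}\label{err}
\Big|\frac{\psi_s}{\Omega(\varrho,\psi)}-1\Big|\le\mathcal R:=C\big(\tilde\delta D_0^{-2}+|\tilde w|D_0^{-1}\big).
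\end{equation}

We claim that $Q:=\int_ID_0^{-2}\,ds\le Cd^{b-1}$. This is clear unless $d\to0$, in which case $p>2$. By \eqref{prufer}, $D_0\le C(\psi_s+|\tilde w|)$. We multiply by $D_0^{-3}$ and integrate, using $D_0^2=d+r_0^2|\sn|^q/(2q)$. This gives
\[
Q\le C\int_0^\varpi\frac{d\psi}{(d+|\sn|^q)^{3/2}}+C\frac{\tilde\delta}dQ^{1/2}\le Cd^{1/q-3/2}+CQ^{1/2}.
\]
The claim follows, because $\frac1q-\frac32>b-1$ by \eqref{defb}. Since $Q\ge L$, we deduce that
\begin{equation}\label{errint}
\int_I\mathcal R\,ds\le C\tilde\delta Q\le C\tilde\delta d^{b-1}\le C\tilde\delta^b .
\end{equation}

Next define
\[
B(R,\psi)=\int_0^R\frac{\mu\varrho}{\Omega(\varrho,\psi)}\,d\varrho=\int_0^R\frac{(\mu\varrho^2)^{1/q}}{D(\varrho,\psi)}\,d\varrho .
\]
In the coordinates $(R,\psi)$ we have the identity of differential forms
\begin{equation}\label{forms}
m\,du=\frac{(\mu R^2)^{1/q}}D\big(R|\sn|^q\,d\psi-\sn\cs\,dR\big)=B\,d\psi-d(\sn\cs B).
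\end{equation}
The coefficients of $dR$ clearly agree. For those of $d\psi$, note that $D$ depends only on $\varrho\cs$. So $\cs\,\pd_\psi D^{-1}=\cs'\varrho\,\pd_\varrho D^{-1}$, and an integration by parts gives
\[
-\sn\cs\,\pd_\psi B=|\sn|^q\Big(\frac{(\mu R^2)^{1/q}R}D-\Big(1+\frac2q\Big)B\Big).
\]
Since $1-(\sn\cs)'=(1+\frac2q)|\sn|^q$, identity \eqref{forms} follows.

Integrating \eqref{forms} along a level curve of $R$, we find $\int_0^\varpi B(\varrho,\psi)\,d\psi=\mu^{1/q}a(\varrho)$. As $B$ is $\varpi$-periodic in $\psi$, this yields
\begin{equation}\label{period}
\int_IB(\varrho,\psi)\psi_s\,ds=k\mu^{1/q}a(\varrho)\qquad\text{for all }\varrho\in(0,2).
\end{equation}
Now we integrate \eqref{forms} along our solution, recalling that $\sn(\psi)=0$ at both ends. By \eqref{err}, \eqref{errint} and the bound $|h-h_0|\le Cr_0^p\tilde\delta$, we get
\begin{align*}
pE=\int_IB(R,\psi)\psi_s\,ds&=k\mu^{1/q}a(r_0)+\int_I\int_{r_0}^R\mu\varrho\,\frac{\psi_s}{\Omega(\varrho,\psi)}\,d\varrho\,ds\\
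&=k\mu^{1/q}a(r_0)+\int_I(h-h_0)\,ds+O(r_0^p\tilde\delta^{1+b}).
\end{align*}
By \eqref{ident} and \eqref{defb}, it follows that
\[
|W-E|\le Cr_0^p\tilde\delta^{1+b}=Cr_0^{1-(p-1)b}\delta^{1+b}\le C\delta^{1+b},\qquad|\mu\,\pd_\mu W|\le Cr_0^p\tilde\delta=Cr_0\delta .
\]
Finally, differentiating \eqref{period} and using \eqref{errint}, we obtain
\[
\pd_rW=\mu r_0\int_I\Big(\frac{\psi_s}{\Omega(r_0,\psi)}-1\Big)ds=O(\delta d^{b-1}).
\]
Since $d\asymp2-r_0$, this is \eqref{act2}.

\medskip
\noindent\emph{Step 3. The flat-core case $p>2$, $d\le C\delta$, in which we take $r=2$.}

Here $\mu\asymp1$. Let $v=u-\pi$ and $U=1-\cos v$. By \eqref{pend} and \eqref{hosc},
\begin{equation}\label{flat}
m_s=\mu\sin v-w,\qquad h-2\mu=\frac{|v_s|^p}q-\mu U=O(\delta).
\end{equation}
Moreover $a(2)=\int_0^{2\pi}(qU)^{1/q}dv$. By \eqref{ident} and \eqref{defb}, it is enough to find a bounded integer $k$ such that
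\begin{equation}\label{goal}
\int_I\Big(\frac{|v_s|^p}p+\mu U\Big)ds=k\mu^{1/q}a(2)+O(\delta^{1/2+1/q}).
\end{equation}

Let $\ve=K\sqrt\delta$, and let $\mathcal J$ be the set of points at which $\operatorname{dist}(v,2\pi\Z)\ge\ve$. We fix $K$ so large that $x:=(h-2\mu)/(\mu U)$ satisfies $|x|\le\frac12$ on $\mathcal J$. Then $v_s\ne0$ on $\mathcal J$, so that $0,L\notin\mathcal J$. On each component of $\mathcal J$, the function $v$ runs monotonically through a whole interval $[2\pi j+\ve,2\pi(j+1)-\ve]$. Let $k$ be the number of components. It is bounded, because the energy is.

On $\mathcal J$ we have $|v_s|^p=q\mu U(1+x)$. Therefore
\[
\frac{|v_s|^p}p+\mu U=(q\mu U)^{1/q}\frac{1+x/p}{(1+x)^{1/p}}|v_s|=(q\mu U)^{1/q}\big(1+O(\delta^2U^{-2})\big)|v_s| .
\]
So each component contributes to \eqref{goal} the amount
\[
\mu^{1/q}a(2)+O(\ve^{1+2/q}+\delta^2\ve^{2/q-3})=\mu^{1/q}a(2)+O(\delta^{1/2+1/q}).
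\]

On each of the $k+1$ remaining intervals $[s_1,s_2]$ we may assume that $|v|\le\ve$, after subtracting a multiple of $2\pi$. There $|m|\le C\delta^{1/q}$ by \eqref{flat}. Testing the equation with $v$, we find
\[
\int_{s_1}^{s_2}\big(|v_s|^p+\mu v\sin v\big)ds=\big[mv\big]_{s_1}^{s_2}+\int_{s_1}^{s_2}wv\,ds\le C\ve\delta^{1/q}.
\]
Since $U\le v\sin v$ there, these intervals contribute $O(\delta^{1/2+1/q})$. This proves \eqref{goal}, and the lemma.
\end{proof}

\end{document}
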